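# Borel summable transformations of Painlevé equations on closed degenerate Stokes segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaki showed that, near an interior point of a degenerate $P$-Stokes segment and under assumptions on the associated linear equation, a formal 2-parameter solution of a Painlevé equation can be transformed to one of $(P_{\rm II})$ or $(P_{{\rm III}'(D_7)})$. We remove these assumptions and construct one transformation, valid for all solutions, on a neighborhood of the closed segment in the phase space. It is laterally Borel summable, and its sums map true solutions to true solutions. For generic parameters among those producing the segment it is Borel summable in the positive real direction, and we show that this fails for some parameters.

## 1. Introduction

The exact WKB analysis of the Painlevé equations $(P_J)$ with a large parameter $\eta$ rests on transformations to a few canonical equations. The following formal results are known.

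- Near a simple $P$-turning point, the 2-parameter solutions of Aoki, Kawai and Takei [AKT96] are transformed to those of $(P_{\rm I})$ [KT96, KT98].
- Near a $P$-turning point of simple-pole type, Takei [T] announced a reduction to $(P_{{\rm III}'(D_8)})$.
- On a $P$-Stokes segment joining two different simple $P$-turning points, Iwaki [I, Theorem 4.2] obtained a reduction to $(P_{\rm II})$. On a segment of loop type he obtained one to $(P_{{\rm III}'(D_7)})$ [I, Theorem 5.2].

The linear counterparts of Iwaki's theorems are the reductions to the Weber equation [AKT09] and to a Bessel-type equation [Th, AIT]. For these, Takahashi [Th] proved Gevrey estimates in the Bessel case, and Sasaki [Sa] obtained Borel summability in the Weber case under suitable conditions. For Painlevé equations, Borel summability of 0-parameter solutions is known away from $P$-Stokes curves [KK, ALM].

To our knowledge, [I] is the best available transformation theory on $P$-Stokes segments. It has three limitations. It assumes a particular Stokes geometry for the isomonodromic linear equation $(SL_J)$. Its transformation depends on the solution and is defined near one interior point of the segment. Finally, the transformation is only formal. We remove all three.

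Let $\Gamma$ be a $P$-Stokes segment, and let $L=\int_\Gamma\sqrt{F_J^{(1)}}\,dt$ be its length. We regard $\Gamma$ as a curve in the phase space with coordinates $(\lambda,\nu,t)$. By a *transformation near* a set we mean a power series in $\eta^{-1}$ whose coefficients are holomorphic on one neighborhood of that set and whose top term is biholomorphic.

**Theorem 1.1.** *If $\Gamma$ joins two different simple $P$-turning points, there is a transformation near $\overline\Gamma$ from $(P_J)$ to $(P_{\rm II})$. The constant in $(P_{\rm II})$ is $c$ or $c-\frac12\eta^{-1}$, according to the Stokes geometry of $(SL_J)$, where $2\pi ic=\pm L$.*

**Theorem 1.2.** *If $\Gamma$ is a loop at a simple $P$-turning point, there is a single-valued transformation near $\overline\Gamma$ from $(P_J)$ to $(P_{{\rm III}'(D_7)})$ with $2\pi ic=\pm L$.*

*If $\Gamma$ joins a simple $P$-turning point $r$ to one of simple-pole type, there is such a transformation near every compact subarc of $\Gamma\cup\{r\}$, with $\pi ic=\pm L$. No segment has two ends of simple-pole type.*

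**Theorem 1.3.** *These transformations are Borel summable in every sufficiently small direction $\theta\ne0$. For large $\eta>0$ the sums are biholomorphic on a neighborhood independent of $\eta$, and they map solutions of $(P_J)$ exactly to solutions of the canonical equation. For generic parameters subject to ${\rm Re}\,c=0$, the direction $\theta=0$ is allowed too.*

All three follow from Propositions 3.2 and 3.4, Lemma 3.7 and Theorem 4.1. The configuration assumed in [I] for loops turns out to be automatic. The one assumed for two different turning points can fail, and this is the case in which the shift $\frac12\eta^{-1}$ appears. We do not treat non-simple $P$-turning points, which occur for special parameters. Nor do we treat the limit at an end of simple-pole type, which lies over a fixed singularity.

As in [KT96, KT98, I], we transform the linear equation and determine $c$ by a period. Instead of a formal recursion, we solve a boundary value problem on a thin polygon around the Stokes segments of $(SL_J)$. The boundary conditions match recessive solutions, in the spirit of Sibuya's uniform simplification [Si]. The formal series and its summability then follow from the Ramis–Sibuya theorem.

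Section 2 collects facts on isomonodromy systems. Section 3 classifies the Stokes geometries on $P$-Stokes segments. Section 4 states the main theorem and constructs the exact transformations. Section 5 proves summability and treats formal solutions.

## 2. Review of isomonodromy systems with a large parameter

### 2.1. The equations

Put $\epsilon=\eta^{-1}$ and $m=(\lambda,\nu,t)$. A prime denotes $\partial_x$. We consider
$$(SL_J):\ \epsilon^2\psi''=Q\psi,\qquad (H_J):\ \epsilon\dot\lambda=\partial_\nu K,\quad \epsilon\dot\nu=-\partial_\lambda K,$$
where
$$Q=Y(x)+B(x)K-\frac{\epsilon\nu\,k(\lambda)}{k(x)(x-\lambda)}+\frac{3\epsilon^2}{4(x-\lambda)^2},\tag{2.1}$$
$$K=\frac{\nu^2-\epsilon\nu k'(\lambda)/k(\lambda)-Y(\lambda)}{B(\lambda)},\qquad A=\frac{k(x)}{B(\lambda)k(\lambda)(x-\lambda)} .$$
The functions $Y,B,k$ are given in Table 1, where ${\rm III}'(D_n)$ is abbreviated to $D_n$.

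| $J$ | $Y$ | $B$ | $k$ |
|---|---|---|---|
| II | $x^4+tx^2+2cx$ | $2$ | $1$ |
| 34 | $\frac{c^2-\epsilon^2}{4x^2}-\frac{x+t}2$ | $\frac1x$ | $x$ |
| $D_7$ | $\frac{t^2}{4x^4}-\frac{ct}{2x^3}-\frac1x$ | $\frac t{x^2}$ | $x$ |
| $D_6$ | $\frac{t^2}{4x^4}-\frac{c_0t}{2x^3}-\frac{c_\infty}{2x}+\frac14$ | $\frac t{x^2}$ | $x$ |
| IV | $\frac{c_0^2-\epsilon^2}{4x^2}-\frac{c_\infty}4+\frac{(x+2t)^2}{16}$ | $\frac1{2x}$ | $x$ |
| V | $\frac{c_0^2-\epsilon^2}{4x^2}+\frac{t^2}{4(x-1)^4}+\frac{c_1t}{(x-1)^3}+\frac{c_\infty^2-c_0^2-3\epsilon^2}{4(x-1)^2}$ | $\frac t{x(x-1)^2}$ | $x(x-1)$ |
| VI | $\sum_{p=0,1,t}\frac{c_p^2-\epsilon^2}{4(x-p)^2}+\frac{c_\infty^2-c_0^2-c_1^2-c_t^2-\epsilon^2}{4x(x-1)}$ | $\frac{t(t-1)}{x(x-1)(x-t)}$ | $x(x-1)$ |

*Table 1.*

The system $(H_J)$ is equivalent to $(P_J)$ [O, KT96]. We omit $(P_{\rm I})$ and $(P_{{\rm III}'(D_8)})$, which have no $P$-Stokes segments. The *singular points* are $\infty$ and the poles of $B$. The phase space $M_J$ consists of the $m$ for which $\lambda$ is not a singular point and $t$ is not a fixed singularity. A dot always denotes the total derivative along $(H_J)$.

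Row 34 is a classical second form of $(P_{\rm II})$. Its Hamiltonian system is
$$\epsilon\dot\lambda=2\lambda\nu-\epsilon,\qquad \epsilon\dot\nu=-\nu^2-\lambda-\frac t2-\frac{c^2-\epsilon^2}{4\lambda^2}.$$
For $w=\nu+(c-\epsilon)/2\lambda$ it gives
$$\epsilon\dot w=-w^2-\lambda-\frac t2,\qquad \epsilon^2\ddot w=2w^3+tw+c-\frac\epsilon2 .\tag{2.2}$$
The map $m\mapsto(w,\epsilon\dot w,t)$ is polynomial in $\epsilon$ and biholomorphic onto its image.

If $\psi$ solves the equation with potential $Q$, then $P=\epsilon\psi'/\psi$ solves the Riccati equation $P^2+\epsilon P'=Q$. The substitution $\psi\mapsto g'^{-1/2}\psi(g)$ acts by
$$g^*Q=g'^2Q(g)-\frac{\epsilon^2}2\{g;x\},\qquad g^*P=g'P(g)-\frac{\epsilon g''}{2g'},$$
where $\{g;x\}$ is the Schwarzian derivative. The infinitesimal actions of a vector field $v\partial_x$ are
$$\mathcal L_Qv=2Qv'+Q'v-\frac{\epsilon^2}2v''',\qquad \mathcal M_Pv=\Bigl(Pv-\frac\epsilon2v'\Bigr)' .$$

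Write $Q_0$ and $H$ for $Q$ and $K$ at $\epsilon=0$. Then $Q_0$ depends on $m$ only through $(t,H)$. We use the following standard facts, which can also be checked directly from Table 1.

**(F1)** We have $Q=\frac{3\epsilon^2}{4(x-\lambda)^2}-\frac{\epsilon\nu}{x-\lambda}+\nu^2+O(x-\lambda)$. That the constant term equals $\nu^2$ is the condition for $x=\lambda$ to be an apparent singularity.

**(F2)** Along $(H_J)$ we have $\dot Q=\mathcal L_QA$.

**(F3)** Write $Q\,dx^2$ in the coordinate $y=x-p$, or $y=1/x$, at a singular point $p$. There are two cases.

- At a regular singular point, $Q=(c_p^2-\epsilon^2)/4y^2+O(1/y)$.
- At an irregular one, $Q_0$ has a pole of order $n\ge3$, and $Q-Q_0=\epsilon\,O(y^{-\lceil n/2\rceil})$.

At poles of even order, the residue of $\sqrt{Q_0}\,dx$ is independent of $m$. The vector field $\partial_t-A\partial_x$ is holomorphic near $y=0$ and tangent to $y=0$.

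**(F4)** $Q$ is invariant under $(\nu,\epsilon)\mapsto(-\nu,-\epsilon)$.

If a potential has the polar part in (F1) with data $(\Lambda,N)$, its pull-back by $g$ has data $(\lambda,\nu)$ given by
$$\Lambda=g(\lambda),\qquad N=\frac{\nu}{g'(\lambda)}+\frac{3\epsilon\, g''(\lambda)}{4g'(\lambda)^2}.\tag{2.3}$$

### 2.2. Recessive solutions

**Lemma 2.1.** *Let $\ell$ be a path tending to a pole of $Q_0dx^2$ of order at least two. Suppose that it stays away from the zeros, from $\lambda$ and from the other singular points. Suppose also that $dz=\sqrt{Q_0}\,dx$ satisfies ${\rm Re}(dz/\epsilon)\ge\kappa|dz/\epsilon|$ along $\ell$, with $\kappa>0$.*

*For small $\epsilon$ there is a solution $\psi\neq0$, unique up to a factor, such that $\chi=Q_0^{1/4}\psi\to0$ along $\ell$. It satisfies $\epsilon\chi_z/\chi=-1+O(\epsilon)$ on $\ell$. The function $P=\epsilon\psi'/\psi$ is holomorphic in $\epsilon$ and in the coefficients of $Q$, and along $(H_J)$ it satisfies*
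$$\dot P=\mathcal M_PA.\tag{2.4}$$

*Proof.* By (F3), $\epsilon^2\chi_{zz}=(1+\epsilon\rho)\chi$ with $\rho$ bounded on $\ell$. Put $\epsilon\chi_z/\chi=-1+u$ and solve
$$u(z)=-\epsilon^{-1}\int_z^\infty e^{2(z-\zeta)/\epsilon}(\epsilon\rho-u^2)\,d\zeta$$
by contraction in a ball $\sup|u|\le C|\epsilon|$. Integration from the initial point gives in the same way a solution with $\epsilon\chi_z/\chi=1+O(\epsilon)$. This one grows, which proves uniqueness.

The hypotheses persist under small changes of the initial point, of $\arg\epsilon$ and of the coefficients, because $Q_0$ changes by a factor uniformly close to $1$ on $\ell$. (If the pole is $x=t$, we translate the tail of $\ell$ with $t$.) This gives holomorphic dependence.

By (F2), $\dot\psi-A\psi'+\frac12A'\psi$ solves $(SL_J)$. It is again recessive, by (F3) and Cauchy's estimate in $t$. Hence it is a multiple of $\psi$, and (2.4) follows. ∎

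Except for (2.4), the lemma also holds when $K$ in (2.1) is a free constant. At a double pole, $\psi$ is a Frobenius solution. At an irregular pole, it is the subdominant solution in the sector into which $\ell$ runs. So a continuous deformation of $\ell$ and of its asymptotic direction, through paths as in the lemma, does not change $\psi$.

### 2.3. Borel summability

We use the following facts for functions with values in a Banach space [B, HS]. A series in $\epsilon$ is *Borel summable in the direction $\theta$* if and only if it is the Gevrey-1 expansion of a holomorphic function on a sector bisected by $\theta$ with opening greater than $\pi$. By Watson's lemma this function is unique, and it is the Borel sum.

The *Ramis–Sibuya theorem* says the following. Suppose that finitely many sectors cover a punctured disc, and that bounded holomorphic functions on them differ by $O(e^{-\kappa/|\epsilon|})$ on the overlaps. Then the functions have a common Gevrey-1 expansion on all proper subsectors.

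## 3. Stokes geometries on $P$-Stokes segments

### 3.1. Definitions

The curve $\Sigma_J=\{\partial_\lambda H=\partial_\nu H=0\}\subset M_J$ carries the top terms of the formal solutions. On it $\nu=0$ and
$$Q_0=\tfrac14B(x)^2(x-\lambda)^2R(x),\qquad F_J^{(1)}:=R(\lambda)=\frac{2Q_0''(\lambda)}{B(\lambda)^2},\tag{3.1}$$
where $R$ is a polynomial of degree at most two. Put $\varphi_J=F^{(1)}_Jdt^2$. A point of $\Sigma_J$ is a *simple $P$-turning point* if $\lambda$ is a triple zero of $Q_0$.

The *$P$-turning points of simple-pole type* [T] are the following ends of $\Sigma_J$, when $\varphi_J$ has a simple pole there:

- $\lambda\asymp t^{1/2}$, as $t\to0$ for $D_6$, $D_7$, VI and as $t\to\infty$ for VI;
- $\lambda-1\asymp t^{1/2}$ as $t\to0$ for V, and $\lambda-1\asymp(t-1)^{1/2}$ as $t\to1$ for VI.

At such an end, in the coordinate $y=x/\lambda$ or $y=(x-1)/(\lambda-1)$ respectively, Table 1 gives
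$$Q_0dx^2=\kappa(t)\bigl((y-1)^2y^{-3}+o(1)\bigr)dy^2,\qquad\kappa(t)\to0,\tag{3.2}$$
locally uniformly on $\mathbb C^*$.

A *$P$-Stokes segment* is an open horizontal trajectory $\Gamma\subset\Sigma_J$ of $\varphi_J$ whose ends $r_1,r_2$ are of these two kinds. We parametrize it as $m(s)$, $0<s<L$, with $ds=\sqrt{F_J^{(1)}}dt$, and put $q_s=Q_0(\cdot\,;m(s))$. Zeros and poles always refer to the differential $q_sdx^2$. Its *Stokes curves* are the horizontal trajectories issuing from zeros and simple poles. Those of finite length are *Stokes segments*.

### 3.2. Motion of the Stokes graph

**Lemma 3.1.** *Along any open horizontal trajectory of $\varphi_J$, the Stokes graph of $q_s$ moves by an isotopy that follows the singular points. Of the four Stokes curves at $\lambda$, two opposite ones are shortened at that end at the rate $\frac12$, and the other two are lengthened at the rate $\frac12$. No other length changes.*

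*Proof.* On $\Sigma_J$, the top term of (F2) reads
$$\partial_t\sqrt{Q_0}=(A\sqrt{Q_0})',\qquad\text{and}\qquad (A\sqrt{Q_0})(\lambda)=\pm\tfrac12\sqrt{F^{(1)}_J}.\tag{3.3}$$
Hence the flow $dx/dt=-A$ preserves $q_sdx^2$ away from $\lambda$. By (F3) it is regular at the singular points and preserves them.

Along an orbit, $z=\int_\lambda^x\sqrt{q_s}\,dx$ satisfies $dz/ds=-\frac12$ for a suitable branch. In the local coordinate $\zeta=z^{1/2}$, the flow for a short time $\sigma>0$ is therefore $\zeta\mapsto(\zeta^2-\sigma/2)^{1/2}$. It maps the complement of the slit $0\le\zeta^2\le\sigma/2$ isometrically onto the complement of the slit $-\sigma/2\le\zeta^2\le0$. This proves the lemma. ∎

Similar deformations of differentials with fixed residues are studied in [CGPT].

Let $r_1$ be simple. For small $s$, a short geodesic joins $\lambda$ to the simple zero that merges with it. By (3.3) its period is $\pm s/2$, so it is a Stokes segment $\gamma_1$ [KT96, Proposition 2.1]. By Lemma 3.1 it persists for all $s<L$.

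Away from the triple zero the flow extends to $s=0$, and it preserves ${\rm Im}\,z$. So it carries the five Stokes curves at the triple zero to the five leaving $\gamma_1$. Thus, as $s\to0$, the Stokes graph changes only by the contraction of $\gamma_1$.

If $r_2$ is simple, we obtain in the same way a Stokes segment $\gamma_2$ of length $(L-s)/2$.

Suppose instead that $r_2$ is of simple-pole type. For the limit differential in (3.2), the circle $|y|=1$ is a geodesic loop leaving the double zero in two opposite directions. It persists near $r_2$, and by (3.3) its period is $\pm(L-s)$. So there is a Stokes segment $\gamma_2$ from $\lambda$ to itself which uses both shrinking directions, and it persists for all $s>0$.

The *core* is the closed set $\mathcal C=\mathcal C_s=\gamma_1\cup\gamma_2$. At a simple end it is defined as the limit. The *free rays* $e_1,\dots,e_n$ are the germs of Stokes curves leaving $\mathcal C$. The *faces* are the components of $\mathbb P^1\setminus\mathcal C$.

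### 3.3. Classification

**Proposition 3.2.** *At least one end of $\Gamma$, say $r_1$, is simple. Exactly one face $W$ contains an even number of free rays, and the core has one of the following types.*

| type | $\gamma_2$ ends at | free rays in $W$ | free rays in the other face $W'$ | $\oint_{\partial W}\sqrt{q_s}\,dx$ | $J^*$ |
|---|---|---|---|---|---|
| (a) | a second simple zero | 6 | no other face | $\pm L$ | II |
| (b) | the simple zero on $\gamma_1$ | 0 | 3 | $\pm L/2$ | 34 |
| (c) | the simple zero on $\gamma_1$ | 2 | 1 | $\pm L/2$ | $D_7$ |
| (d) | $\lambda$ | 2 | 1 | $\pm L$ | $D_7$ |

*The face $W$ contains no zeros. Its poles have even orders, with sum $8,2,4,4$ respectively.*

The last column defines the canonical equation $J^*$. Type (d) is the case where $r_2$ is of simple-pole type.

*Proof.* Two ends of simple-pole type would give two closed curves crossing exactly once, which is impossible on a sphere.

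Since $\gamma_1$ grows and $\gamma_2$ shrinks, they are adjacent at $\lambda$, as observed in [I, Proposition 3.7]. If they form a Jordan curve, the two free rays at $\lambda$ lie on one side of it. The free ray at the simple zero lies on that side or on the other, which gives (b) or (c). In (d), the loop separates $\gamma_1$ from the free ray at $\lambda$.

Consecutive edges of $\partial W$ are separated by zero or two free rays. So they contribute to the integral with the same sign, and the lengths of $\gamma_1,\gamma_2$ give the stated values.

As $R$ has a simple zero, (3.1) shows that there are exactly two points of odd order. It also shows that $\lambda$ is the only multiple zero and that every singular point is a pole. In (a) both odd points lie on $\mathcal C$. In the other types one lies on $\mathcal C$. The second lies in $W'$, because $\sqrt{q_s}$ changes sign along a curve in $W'$ that follows $\partial W'$. The sum of the orders is given by Teichmüller's lemma [St, §14]. ∎

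In type (b), $W$ is a disc around a double pole $p$, and we put $\widehat{\mathcal C}=\overline W$. Otherwise we put $\widehat{\mathcal C}=\mathcal C$.

**Lemma 3.3.** *Every Stokes region of $q_s$ is a half-plane, a strip, or a punctured disc around a double pole.*

*Proof.* By the structure theory of trajectories [St, §§10–11], we need only exclude dense trajectories and rings of finite modulus. The Riemann surface of $\sqrt{q_s}$ is a sphere on which the foliation is oriented, so the Poincaré–Bendixson theorem excludes the former.

A closed trajectory has both odd points on the same side, and it does not cross $\mathcal C$. So there is no zero or simple pole on its other side. Its ring domain is therefore a punctured disc. ∎

**Proposition 3.4.** *The segment $\Gamma$ is a loop if and only if its core has type (c).*

*Proof.* Suppose the type is (c). The flow $dx/dt=-A$ carries $W'$ isometrically and follows the simple zero on its boundary.

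On $W$, use instead $dx/dt=-A+\frac12\sqrt{F_J^{(1)}}/\sqrt{Q_0}$, with the sign that cancels the pole at $\lambda$. The added term generates a horizontal translation. So this flow carries $W$ isometrically and follows $\lambda$.

At $s=0$ and $s=L$ these two boundary points coincide. Hence the two isometries from $s=0$ to $s=L$ agree on the circle $\mathcal C_0$. They form a Möbius map $\mu$ which carries $q_0dx^2$ to $q_Ldx^2$, carries $\mathcal C_0$ to $\mathcal C_L$, and follows the singular points.

The orders of the poles in $W$ sum to $4$, so $J$ is $D_6$, $D_7$, V or VI. For V and VI, $\mu$ fixes $0,1,\infty$. For $D_6$ and $D_7$, it fixes $0$ and is tangent to the identity at $\infty$, where the vector fields vanish to second order. So $\mu={\rm id}$.

For VI we have $t(L)=\mu(t(0))=t(0)$. In the other cases $-A\sim y/t$ at the finite pole of order four, so $t(L)/t(0)$ is the derivative of $\mu$ there, which is $1$. Thus $r_1=r_2$ and $\mathcal C_0=\mathcal C_L$.

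Now suppose that the type is (a) or (b) and that $r_1=r_2$. We first show that $\widehat{\mathcal C}_0=\widehat{\mathcal C}_L$. In (b), both sets are the closure of the Stokes region around $p$.

In (a), take a branch of $\sqrt{q_s}$ on $W$, continuous in $s$. Its leading coefficient at each pole is a constant or a constant times $t$. So the branches for $s=0$ and $s=L$ agree near every pole. If $\mathcal C_0\ne\mathcal C_L$, these two segments form a Jordan curve, on one side of which the branches are opposite. That side contains a pole, since otherwise ${\rm Im}\int\sqrt{q_0}\,dx$ would be harmonic there and constant on the boundary. This is a contradiction.

Collapse $\widehat{\mathcal C}_s$ to a point. By Lemma 3.3, the Stokes graph then defines a cell decomposition of the sphere. Transport from $s=0$ to $s=L$ gives an orientation-preserving automorphism of it.

This automorphism is not trivial. In (a), the two free rays at the remaining simple zero are different pairs for $s=0$ and $s=L$. In (b), the remaining loop lies between different pairs of free rays.

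By the Lefschetz formula, a non-trivial orientation-preserving automorphism has exactly two invariant cells. Ours preserves the collapsed vertex and the cell of every singular point outside $\widehat{\mathcal C}$. For V and VI these are already at least three cells. For the other $J$, the point $\infty$ is irregular with leading coefficient independent of $t$, so the half-planes at $\infty$ are preserved as well. This contradiction ends the proof. ∎

Thus a loop always has the configuration assumed in [I, Assumption 5.1]. In contrast, [I, Assumption 4.1] selects type (a) and leaves out type (b).

### 3.4. The canonical differentials

For $J^*$ we use the variables $X,\Lambda,N,T$, and we replace $K$ in (2.1) by a free constant $h$. Put $b=(h,T,c)$, except in type (b), where $b=(h,T)$ and $c=c_p$ is fixed. Denote the resulting potential by $Q^*$ and its top term by $V_b(X)$.

A *model map* at $m\in\overline\Gamma$ is a pair $(g,b)$ with $g$ univalent near $\widehat{\mathcal C}$ and $g^*(V_bdX^2)=Q_0dx^2$.

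**Lemma 3.5.** *A model map exists. It is unique up to a finite group $G$ of symmetries of the family $V_b$. In types (c) and (d), $G$ is generated by $(T,c)\mapsto(-T,-c)$. All Stokes regions of $V_b$ outside $g(\widehat{\mathcal C})$ are half-planes, and*
$$2\pi ic=\pm L\ \text{ in types (a), (b), (c)},\qquad \pi ic=\pm L\ \text{ in type (d)}.\tag{3.4}$$

*Proof.* A *border* is a horizontal line which enters along a free ray, follows $\mathcal C$ with a Stokes region on its left, and leaves along a free ray. There are $n$ borders.

Prolong the free rays abstractly to infinite length, and glue a half-plane to each border; compare [G]. We obtain a sphere with a quadratic differential and the same germ along $\widehat{\mathcal C}$. It has one pole of order $j+2$ in each face with $j$ free rays. The orders are $8$ in (a), $2$ and $5$ in (b), and $4$ and $3$ in (c) and (d). Placing the poles at $\infty$, or at $0$ and $\infty$, and normalizing the coordinate gives $V_b$. The normalization is unique up to a finite group, which is the stated one for $D_7$.

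Conversely, for any model map all zeros of $V_b$ lie on $g(\mathcal C)$. The differential $V_bdX^2$ has exactly $n$ half-planes, and the boundary of each contains a border. So each border bounds its own half-plane, and the surface is the one just constructed.

Finally, the residue of $\sqrt{V_b}\,dX$ at its pole of even order is $\pm c$ for II and $\pm c/2$ otherwise. Proposition 3.2 now gives (3.4). ∎

**Example 3.6.** Type (b) occurs for $J={\rm IV}$. Carry out the gluing above for an abstract graph of type (b), with a half-infinite cylinder as $W$. Let $e$ be the free ray at the simple zero. Replace the half-plane on the left of $e$ by a strip of width $w\ge0$. To the upper edge of the strip attach two half-planes, meeting at a new simple zero above an interior point of $e$.

The resulting differential has poles of orders $2$ and $6$, so it comes from a point of $\Sigma_{\rm IV}$ with $c_0\ne0$. By Lemma 3.1, the horizontal trajectory through this point has finite length. The curve $\Sigma_{\rm IV}$ is finite over the $t$-plane, and $F^{(1)}_{\rm IV}\asymp t^2$ at infinity. So both ends of the trajectory are $P$-turning points. They are simple, because the new zero stays away from the others. The only Stokes segments at $\lambda$ are those of the given graph, so this graph is the core.

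If $w=0$, the free ray $e$ ends at a zero.

**Lemma 3.7.** *Suppose that the poles in $W$ form the only non-empty set of poles of even order for which $\sum\pm{\rm Re}\,{\rm Res}\sqrt{Q_0}\,dx=0$ with some choice of signs. Then every free ray ends at a pole of order at least two.*

*Proof.* Otherwise some free ray is part of a Stokes segment $e$. If $e\subset W$, it cuts $W$ into two faces. If $e\subset W'$, it ends at the odd point in $W'$ or cuts $W'$ into two faces.

In each case $\mathcal C\cup e$ has a face other than $W$ without odd points. Every such face contains a pole, by the maximum principle, and the integral of $\sqrt{Q_0}\,dx$ over its boundary is real. Its set of poles differs from that of $W$, contrary to the hypothesis. ∎

The hypothesis excludes finitely many real hyperplanes inside the hyperplane ${\rm Re}\,c=0$ of the parameter space. This is the meaning of "generic" in Theorem 1.3.

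## 4. WKB theoretic transformation on closed $P$-Stokes segments

### 4.1. Setting and statement

Let $\Gamma$ be any $P$-Stokes segment, and let $J^*$ and $c$ be given by Proposition 3.2 and (3.4). Put $\Gamma'=\overline\Gamma$ in types (a), (b), (c). In type (d), let $\Gamma'$ be the arc $0\le s\le s_1$, for any $s_1<L$. A star marks objects belonging to $J^*$.

**Theorem 4.1.** *There are a neighborhood $\mathcal U$ of $\Gamma'$ in $M_J$, a neighborhood $\mathcal V$ of $\{(x,m):m\in\Gamma',\ x\in\widehat{\mathcal C}_m\}$, and Gevrey-1 series*
$$g=\sum_{j\ge0}\epsilon^jg_j(x,m),\qquad \Psi=(\Lambda,N,T)=\sum_{j\ge0}\epsilon^j\Psi_j(m),$$
*with single-valued holomorphic coefficients on $\mathcal V$ and $\mathcal U$, that have the following properties.*

*(i) The map $\Psi_0$ is biholomorphic onto an open subset of $M_{J^*}$. It sends $\Sigma_J\cap\mathcal U$ into $\Sigma_{J^*}$ and pulls $\varphi_{J^*}$ back to $\varphi_J$.*

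*(ii) We have*
$$Q(\cdot\,;m)=g^*Q^*(\cdot\,;\Psi(m)),\qquad\Lambda=g(\lambda),\qquad \dot g=Ag'-A^*(g)\,\dot T,\tag{4.1}$$
$$\epsilon\dot\Lambda=\dot T\,\partial_NK^*,\qquad\epsilon\dot N=-\dot T\,\partial_\Lambda K^*,\qquad \dot T=g'(\lambda)^2B^*(\Lambda)/B(\lambda).\tag{4.2}$$

*(iii) There is $\theta_0>0$ such that $(g,\Psi)$ is Borel summable in every direction $\theta$ with $0<|\theta|<\theta_0$, uniformly on smaller neighborhoods that may depend on $\theta$. The sum $(g^\pm,\Psi^\pm)$ depends only on the sign of $\theta$. For small $\epsilon>0$ it satisfies (4.1) and (4.2) exactly, with the same constant $c$, and $\Psi^\pm$ is biholomorphic onto its image.*

*(iv) If every free ray ends at a pole of order at least two, then $(g,\Psi)$ is Borel summable in the direction $0$. If some free ray ends at a zero, the pair $(g,\Psi)$ is not Borel summable in that direction, uniformly on any such neighborhoods.*

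If $c_p\ne0$ at all regular singular points, there are no simple poles, and (iv) is a necessary and sufficient condition. In type (b), composing $\Psi$ with (2.2) gives the transformation to $(P_{\rm II})$.

The rest of the paper proves this theorem. In type (b) we work in the coordinate $y$ of (F3) at $p$, which we again call $x$. This is harmless because the formulas of Section 2 are covariant.

### 4.2. Construction of the top term

Fix $m_0\in\Gamma'$ and a model map $(g_0,b_0)$ at $m_0$, and put $q=Q_0(\cdot\,;m_0)$. Let $\Pi_j^+$ and $\Pi_j^-$ be the Stokes regions on the left and on the right of $e_j$.

Along the border that leaves by $e_j$, choose the coordinate $z=\int\sqrt q\,dx$ so that $\Pi_j^+$ lies above the real axis and the border runs along $\mathcal C$ over an interval $[0,\ell_j]$, $\ell_j\geq0$. For small $\delta>0$, take the triangle with vertices
$$-\delta,\qquad \ell_j+\delta,\qquad \ell_j+2\delta+i\delta^2 ,$$
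and let $x_j$ be the point corresponding to the last vertex.

Let $\Omega^+$ be the union of $\widehat{\mathcal C}$ and these $n$ triangles. It is an arbitrarily thin closed neighborhood of $\widehat{\mathcal C}$, a disc in types (a), (b) and an annulus in (c), (d). Its boundary consists of $n$ *sides*, each running from one of the corners $x_j$ to the next, and
$$0<\arg dz\le\delta\quad\text{along each side.}\tag{4.3}$$
The mirror construction with $\Pi_j^-$ gives $\Omega^-$. Let $\Omega$ be either one.

Let $\mathcal A^k$ be the space of functions holomorphic inside $\Omega$ whose derivatives up to order $k$ are continuous on $\Omega$. Put $\mathcal X^k=\mathcal A^k$ and $\mathcal Y=\mathcal A^0$, except in type (b), where $\mathcal X^k=\{v\in\mathcal A^k:v(0)=0\}$ and $\mathcal Y=x^{-1}\mathcal A^0$. We write $\|\cdot\|$ for the maximum on $\partial\Omega$. By the maximum principle, it controls the functions on all of $\Omega$. Let $d$ be the number of components of $b$.

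Writing $g_0'v$ for the variation of $g$, the derivative of $(g,b)\mapsto g'^2V_b(g)$ is
$$\mathcal D_0(v,\beta)=2qv'+q'v+\beta\cdot Z,\qquad Z=g_0'^2\,\partial_bV_{b_0}(g_0).$$

**Lemma 4.2.** *The operator $\mathcal D_0:\mathcal X^1\times\mathbb C^d\to\mathcal Y$ is invertible.*

*Proof.* The operator $v\mapsto qv'$ has index equal to the Euler characteristic of $\Omega$ minus the number of zeros of $q$. This is $-3$ in types (a), (c), (d). In (b), the substitution $v=xw$ turns $2qv'+q'v$ into $(2fw'+f'w)/x$ with $f=x^2q$, and the index is $-2$. Lower order terms are compact. So $\mathcal D_0$ has index zero.

In the coordinate $X$, an element of the kernel satisfies
$$(v\sqrt V)'=-\frac{\beta\cdot\partial_bV}{2\sqrt V}.$$
The set $g_0(\Omega)$ contains all zeros of $V$ and is a deformation retract of $\mathbb C$, or of $\mathbb C^*$ for $D_7$. So $v$ extends holomorphically to that domain. Integrating the equation gives:

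- for II, $v=O(X^{-1})$ at $\infty$;
- for 34, $v=O(1)$ at $\infty$, while $v(0)=0$;
- for $D_7$, $v=O(X)$ at $0$ and $v=O(X^{1/2})$ at $\infty$.

In each case $v=0$. The components of $\partial_bV$ are linearly independent, so $\beta=0$. ∎

By the implicit function theorem, the model map extends uniquely to a holomorphic solution $(g_0(\cdot,m),b_0(m))$ of $g'^2V_b(g)=Q_0(\cdot\,;m)$ for $m$ near $m_0$. It depends only on $(t,H)$.

At nearby points of $\Gamma'$ this solution is again a model map. By Lemma 3.5, two such local families agree after applying an element of $G$. So they can be continued along $\Gamma'$. Around a loop the continuation is single-valued, since $\mathcal C_0=\mathcal C_L$ and the non-trivial element of $G$ would change the sign of the constant $c\ne0$. We fix this family from now on.

### 4.3. Transformation near one point of the segment

Put $I_+=(-\frac\pi2,\frac\pi2]$ and $I_-=[-\frac\pi2,\frac\pi2)$. We treat the sign $+$; the sign $-$ is its mirror image. Fix $m_0\in\Gamma'$ and $\vartheta\in I_+$. Choose $\Omega=\Omega^+$ with $\delta<\vartheta+\frac\pi2$, and so thin that $g_0$ is holomorphic near it. Let $\epsilon$ range over a sufficiently narrow sector around the direction $\vartheta$. By (4.3),
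$${\rm Re}(dz/\epsilon)\ge\kappa|dz/\epsilon|\quad\text{along each side.}\tag{4.4}$$

From $x_j$, draw the ray on which $\arg dz$ is a small positive constant. It tends to a pole of order at least two. Indeed, by Lemma 3.3 it either stays in a half-plane or a punctured disc, or leaves a strip only when it is already trapped near the pole at the end of that strip.

Lemma 2.1 gives a recessive solution $\psi_j^+$ and its Riccati solution $P_j$. By Section 3.2 and the remark after Lemma 2.1, the solutions $\psi^+_j$ obtained for nearby choices of $m_0,\vartheta,\delta$ agree up to factors.

In the same way we obtain $\psi^*_j$ and $P_j^*$ for $Q^*$, with $b,\Lambda,N$ as independent parameters. On fixed discs around the corners, the Riccati equations and Cauchy's estimate give $P_j=\pm\sqrt{Q_0}+O(\epsilon)$ and $P_j^*=\pm\sqrt{V_b}+O(\epsilon)$.

For unknown $(g,b)\in\mathcal X^3\times\mathbb C^d$, define $\Lambda,N$ by (2.3) and put
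$$\mathcal F(g,b)=\Bigl(g^*Q^*-Q,\ \bigl((g^*P_j^*-P_j)(x_j)\bigr)_{1\le j\le n}\Bigr).$$
We use the norm
$$\|(v,\beta)\|_\epsilon=\|v\|+\|v'\|+|\epsilon|\,\|v''\|+|\epsilon|^2\|v'''\|+|\beta| .$$
Let $\mathcal B_\rho$ be the ball of radius $\rho$ about $(g_0(\cdot,m),b_0(m))$.

For small $\rho$, Rouché's theorem shows that $g-\Lambda$ vanishes only at $\lambda$. The poles there cancel by (2.3). In type (b), the double poles at $0$ cancel because $c=c_p$. So $\mathcal F:\mathcal B_\rho\to\mathcal Y\times\mathbb C^n$ is holomorphic, and it is bounded uniformly in $m$ and $\epsilon$. At the center of the ball it is $O(\epsilon)$.

Up to $O(|m-m_0|+|\epsilon|)$ in operator norm, the derivative of $\mathcal F$ at the center is
$$\mathcal D_\epsilon(v,\beta)=\Bigl(u-\frac{\epsilon^2}2v''',\ \Bigl(\frac{u-\epsilon\omega_jv''}{2\omega_j}(x_j)\Bigr)_j\Bigr),\qquad u=\mathcal D_0(v,\beta).$$
Here $\omega_j=\pm\sqrt q$ is the top term of $P_j$. The following lemma is the key estimate.

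**Lemma 4.3.** *For small $\epsilon$ the operator $\mathcal D_\epsilon$ is invertible, and its inverse is bounded uniformly in $\epsilon$.*

*Proof.* Let $\mathcal D_\epsilon(v,\beta)=(f,a)$. On a side put $\omega=dz/dx$ and $w_\pm=u\pm\epsilon\omega v''$. We have $\epsilon^2v'''=2(u-f)$ and $u'=2\omega^2v''+O(\|v\|+\|v'\|+|\beta|)$. Hence
$$\epsilon w_\pm'=\pm2\omega(w_\pm-f)+O\bigl(|\epsilon|\,\|(v,\beta)\|_\epsilon\bigr).$$

The recessive solutions decay away from the core. So $\omega_j=\omega$ at the initial corner of the side, and $\omega_j=-\omega$ at the final corner. Thus $a$ prescribes $w_-$ at the initial corner and $w_+$ at the final one.

Integrate the equation for $w_-$ forwards and that for $w_+$ backwards. By (4.4) the exponential kernels decay, and we get
$$\|u\|+|\epsilon|\,\|v''\|\le C\bigl(\|f\|+|a|+|\epsilon|\,\|(v,\beta)\|_\epsilon\bigr).$$
Lemma 4.2 bounds $\|v\|+\|v'\|+|\beta|$ by $C\|u\|$. Also $|\epsilon|^2\|v'''\|\le2\|u\|+2\|f\|$. For small $\epsilon$ it follows that
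$$\|(v,\beta)\|_\epsilon\le C(\|f\|+|a|).$$

It remains to count the index. The operator $v\mapsto v'''$ from $\mathcal X^3$ to $\mathcal Y$ has index $3$ in type (a), $1$ in (b), and $0$ in (c) and (d). The corresponding values of $(d,n)$ are $(3,6)$, $(2,3)$ and $(3,3)$. So $\mathcal D_\epsilon$ has index zero. ∎

By Cauchy's estimate, the derivative of $\mathcal F$ varies by $O(\rho)$ on $\mathcal B_\rho$. The contraction principle therefore gives the following.

**Proposition 4.4.** *There are $\rho,C>0$ such that, for $m$ near $m_0$ and small $\epsilon$ in a sector around $\vartheta$, the map $\mathcal F$ has a unique zero in $\mathcal B_\rho$. This zero is holomorphic in $(m,\epsilon)$ and lies at distance $O(\epsilon)$ from the center. On $\mathcal B_\rho$ the derivative of $\mathcal F$ is invertible, and*
$$\|(g,b)-(\tilde g,\tilde b)\|_\epsilon\le C\,\|\mathcal F(g,b)-\mathcal F(\tilde g,\tilde b)\|.\tag{4.5}$$

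### 4.4. Matching along the segment

A *local solution* at $(m_0,\vartheta)$ is a holomorphic family $(g,b)$ that satisfies $g^*Q^*=Q$ and tends uniformly to $(g_0,b_0)$ as $\epsilon\to0$. It is defined for $x$ near $\widehat{\mathcal C}_{m_0}$, $m$ near $m_0$, and $\epsilon$ in a sector around $\vartheta$. We call it *$\pm$-normalized* if it carries each $\psi_j^*$ to a multiple of $\psi_j^\pm$. This is equivalent to $\mathcal F=0$, and it does not refer to the polygon.

**Lemma 4.5.** *For $\vartheta\in I_\pm$ there is exactly one germ of $\pm$-normalized local solution at $(m_0,\vartheta)$. Any local solution at $(m_0,\vartheta)$ differs from it by $O(e^{-\kappa/|\epsilon|})$ on a smaller domain.*

*Proof.* Existence is Proposition 4.4. Restrict any local solution to a thinner polygon. By Cauchy's estimates it lies in $\mathcal B_\rho$ for small $\epsilon$. This gives uniqueness.

For an arbitrary local solution, $P_j$ and $g^*P_j^*$ solve the same Riccati equation and have the same non-zero limit on a fixed disc around $x_j$. Their difference $E$ is bounded there and satisfies $\epsilon E'=-(P_j+g^*P_j^*)E$. So $|E|$ grows exponentially along a suitable radius, which forces $E(x_j)=O(e^{-\kappa/|\epsilon|})$. Now apply (4.5). ∎

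A normalized local solution at $(m_0,\vartheta)$ is also one at all nearby points of $\Gamma'\times I_\pm$. So the germs patch together. For each compact interval $I\subset I_\pm$ we obtain a solution $(g^\pm,b^\pm)$, defined near all of $\Gamma'$ and on an open sector containing the directions $I$. For a loop it is single-valued, because the core, the top term and the normalization are the same at $s=0$ and $s=L$.

### 4.5. Transformation of the Painlevé equation

Let $(g,b)=(g^\pm,b^\pm)$. Since $g^*Q^*=Q$, the singularity of $Q^*$ at $\Lambda$ is apparent. By (F1), $h=K^*$. So $Q^*$ is the potential of $(SL_{J^*})$ at $\Psi=(\Lambda,N,T)$. Its parameter $c$ may at this stage depend on $(m,\epsilon)$.

**Proposition 4.6.** *The identities (4.1) and (4.2) hold for $(g^\pm,\Psi^\pm)$.*

*Proof.* Let $m$ move along $(H_J)$, and put $\tau=g'(\lambda)^2B^*(\Lambda)/B(\lambda)$. Let $\mathbf v$ be the velocity of $(b,\Lambda,N)$ under $(H_{J^*})$, with $T$-component $1$ and $c$ fixed. Consider the variation
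$$\Delta g=\dot g-Ag'+\tau A^*(g),\qquad\Delta(b,\Lambda,N)=(\dot b,\dot\Lambda,\dot N)-\tau\mathbf v .$$

The choice of $\tau$ cancels the pole of $\Delta g$ at $\lambda$. In type (b), $\Delta g(0)=0$ by (F3). Moreover $g\in\mathcal A^4$, by its differential equation. So $\Delta g\in\mathcal X^3$.

Differentiate $g^*Q^*=Q$ and $g^*P_j^*=P_j$ along $(H_J)$. Using (F2) and (2.4) for both equations, we find
$$\Delta(g^*Q^*)=\dot Q-\mathcal L_QA=0,\qquad \Delta(g^*P_j^*)=\dot P_j-\mathcal M_{P_j}A=0 .$$
The terms in $\tau$ have cancelled because $\mathcal L$ and $\mathcal M$ are covariant under $g$.

In particular the polar part of $g^*Q^*$ is stationary. So $\Delta\Lambda$ and $\Delta N$ are the variations induced by $\Delta g$ through (2.3). Hence $(\Delta g,\Delta b)$ lies in the kernel of the derivative of $\mathcal F$, and it vanishes by Proposition 4.4. Thus $\dot T=\tau$, and the remaining identities follow. ∎

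## 5. Borel summability and the transformation of formal solutions

### 5.1. Lateral summability

Take $(g^+,b^+)$ for $I=[0,\frac\pi2]$ and $(g^-,b^-)$ for $I=[-\frac\pi2,0]$. The symmetry (F4) fixes $\Gamma'$ and $(g_0,b_0)$. So it produces two more solutions on the opposite sectors.

The four sectors cover a punctured disc. We narrow them so that they overlap only near the coordinate axes. By Lemma 4.5, the solutions differ by exponentially small terms on the overlaps. The Ramis–Sibuya theorem gives a common Gevrey-1 expansion $(g,b)$ with holomorphic coefficients. We define the series $\Lambda,N$ by (2.3).

In particular, for some $\theta_0>0$, the solution $(g^+,b^+)$ has this expansion for $-\theta_0<\arg\epsilon<\frac\pi2+\theta_0$. Let $0<\theta<\theta_0$. By Section 4.4, the solution continues to the directions $[-\frac\pi2+\frac\theta2,0]$, on smaller neighborhoods. There it is exponentially close to $(g^-,b^-)$, so it keeps its Gevrey expansion.

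We have obtained a sector of opening greater than $\pi$ bisected by $\theta$. So $(g^+,b^+)$ is the Borel sum in the direction $\theta$. The same argument applies to the sign $-$.

### 5.2. The constant $c$ and the top term

We show that the component $c(m,\epsilon)$ of $b$ is the constant (3.4). In type (b) this holds by definition. In the other types we use the period argument of [I].

Let $P_{\rm odd}$ be half the difference of the two formal Riccati solutions. By uniqueness of these solutions, $P_{\rm odd}\,dx$ is the pull-back of $P^*_{\rm odd}\,dX$ by $g$.

At a pole of even order, $P_{\rm odd}\,dx$ and $\sqrt{Q_0}\,dx$ have the same residue. Indeed, at a double pole (F3) shows that the two Riccati solutions have residues $(\epsilon\pm c_p)/2$. At an irregular pole, (F3) and the identity $P_{\rm odd}^2=Q+\frac{\epsilon^2}2\{\int P_{\rm odd};y\}$ show that $P_{\rm odd}-\sqrt{Q_0}$ is holomorphic.

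Now integrate along a closed curve in $W$ close to $\partial W$. By Proposition 3.2, the result is $2\pi i$ times a sum of residues independent of $m$ and $\epsilon$. For $J^*$ the result is $\pm2\pi i\,c(m,\epsilon)$ in type (a) and $\pm\pi i\,c(m,\epsilon)$ in types (c), (d). So the formal series $c(m,\epsilon)$ is constant. By Watson's lemma, its Borel sums equal the same constant. With Proposition 4.6 this proves (ii) and the exact identities in (iii).

We next prove (i). We have $\Psi_0=(g_0(\lambda),\ \nu/g_0'(\lambda),\ T_0)$, where $g_0$ and $T_0$ depend locally only on $(t,H)$. On $\Sigma_J$ their derivatives with respect to the parameters $\lambda,\nu$ vanish. So the Jacobian determinant there is $\partial_tT_0$.

On $\Sigma_J$, the coefficient of $\epsilon$ in
$$\epsilon\dot T=\epsilon\,\partial_tT+\partial_\nu K\,\partial_\lambda T-\partial_\lambda K\,\partial_\nu T$$
is also $\partial_tT_0$. By (4.2), it equals $g_0'(\lambda)^2B^*(\Lambda_0)/B(\lambda)\ne0$.

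The map $g_0$ preserves the orders of zeros, so $\Psi_0$ sends $\Sigma_J$ into $\Sigma_{J^*}$. There $Q_0''(\lambda)=g_0'(\lambda)^4V''(\Lambda_0)$. With (3.1) this gives $\Psi_0^*\varphi_{J^*}=\varphi_J$.

Thus $\Psi_0$ maps $\Gamma'$ isometrically along a horizontal trajectory issuing from a simple $P$-turning point. In types (a), (b), (c) the image is a closed segment of the same type. By Proposition 3.4, its ends coincide exactly when those of $\Gamma$ do. So $\Psi_0$ is injective on the compact set $\Gamma'$, and hence on a neighborhood of it. The maps $\Psi^\pm$ converge to $\Psi_0$ with their derivatives, so they too are biholomorphic on a smaller fixed neighborhood. This proves (i) and (iii).

### 5.3. The positive real direction

Suppose that every $e_j$ ends at a pole of order at least two. Then $\Pi_j^+$ and $\Pi_j^-$ run to that pole side by side, so $\psi_j^+$ and $\psi_j^-$ are proportional for $\arg\epsilon$ near $0$. The same holds for $Q^*$, by Lemma 3.5. The two normalizations coincide, so $(g^+,b^+)=(g^-,b^-)$ by Lemma 4.5. This function has the Gevrey expansion for $|\arg\epsilon|<\frac\pi2+\theta_0$, which is Borel summability in the direction $0$.

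Conversely, suppose that $(g,\Psi)$ is Borel summable in the direction $0$. By Watson's lemma its sum equals both lateral sums. So $\psi_j^+$ and $\psi_j^-$ are proportional for all $m$ near a point $m_0\in\Gamma\cap\Gamma'$ and all small $\epsilon>0$.

Suppose that $e_j$ ends at a zero. The regions $\Pi_j^\pm$ continue along the two Stokes curves adjacent to $e_j$ at that zero. We claim that, for suitable $m$, the far end of $\Pi_j^-$ can be joined to the far end of $\Pi_j^+$ by a path with ${\rm Re}\,dz\ge\kappa|dz|$.

If the zero is simple, take $m=m_0$ and pass through the third sector at the zero.

If it is the double zero, the two adjacent Stokes curves are opposite. They form the real axis of a coordinate $\zeta$ in which $q\,dx^2=4\zeta^2d\zeta^2$. Varying $H$ with $t$ fixed gives
$$Q_0dx^2=(4\zeta^2+E\,f(\zeta))\,d\zeta^2,\qquad f(0)=1,$$
where $E$ takes all small values. Choose $m$ near $m_0$ with $E>0$ and with $\lambda$ off the real $\zeta$-axis, and follow that axis. This proves the claim.

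By Lemma 2.1, $Q_0^{1/4}\psi_j^+$ decays exponentially along the whole path. So it is unbounded at the end where $\psi_j^-$ is recessive. This contradicts proportionality and proves (iv). The proof of Theorem 4.1 is complete. ∎

Example 3.6 with $w=0$ shows that the non-summable case occurs.

### 5.4. Transformation of 2-parameter solutions

Finally we recover the form of the statements in [I]. Let $U\subset\Sigma_J$ be a small disc around a point of $\Gamma$. Put
$$\phi=\int_{r_1}^t\sqrt{F_J^{(1)}}\,dt,\qquad \xi_\pm=\epsilon^{1/2}\bigl(\epsilon^{-\mu}e^{\phi/\epsilon}\bigr)^{\pm1},\qquad\mathcal R=\mathcal O(U)[[\xi_+,\xi_-]],$$
where $\mu$ is a constant and $\epsilon=\xi_+\xi_-$.

An *instanton-type solution* is a solution $(\lambda_J,\nu_J)\in\mathcal R^2$ of $(H_J)$ whose constant term parametrizes $U$. The 2-parameter solutions of [AKT96] have this form with $\mu=2\alpha_0\beta_0$, where $\alpha_0,\beta_0$ are the top terms of their two parameters. So do the 0- and 1-parameter solutions, which the condition $\alpha_0\beta_0\ne0$ excludes in [I].

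**Corollary 5.1.** *Substitute an instanton-type solution into $g$ and $T$. The results have the form $g_0+\epsilon(\cdots)$ and $T_0+\epsilon(\cdots)$, where the dots are power series in $\xi_\pm$ with holomorphic coefficients. There is an instanton-type solution $(\lambda_{J^*},\nu_{J^*})$ of $(H_{J^*})$, with $\phi^*(T_0)=\phi$, such that (4.1) holds and*
$$g\bigl(\lambda_J(t,\epsilon),t,\epsilon\bigr)=\lambda_{J^*}\bigl(T(t,\epsilon),\epsilon\bigr).$$

*Proof.* The substitution is defined by Taylor expansion along $U$. On $\mathcal R$ we have
$$\epsilon\frac d{dt}=\epsilon\,\partial_t+\frac{d\phi}{dt}\,(\xi_+\partial_{\xi_+}-\xi_-\partial_{\xi_-}).$$
By (4.1) and (4.2), $\epsilon\dot T$ and $\epsilon\dot g$ are divisible by $\epsilon$. Since $d\phi/dt\ne0$, neither $T$ nor $g$ contains a pure power $\xi_\pm^j$ with $j\ge1$. This gives the stated form.

By Theorem 4.1 (i), $\phi^*(T_0)=\phi$. So substitution of $T$ sends $\xi_\pm^*$ to $\xi_\pm$ times a unit, and it is an isomorphism $\mathcal R^*\to\mathcal R$. By (4.2), the preimage of $(\Lambda,N)$ is the required solution. ∎
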